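\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem*{probA}{Problem A}
\newtheorem*{probB}{Problem B}
\newtheorem*{algA}{Algorithm A}
\newtheorem*{algB}{Algorithm B}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\gen}[1]{\langle #1\rangle}
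\newcommand{\set}[2]{\{\,#1\mid #2\,\}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}

\title[Twisted conjugacy in soluble groups of finite rank]{Algorithms for twisted conjugacy classes of soluble groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Reidemeister numbers, and representatives of the twisted conjugacy classes, for pairs of homomorphisms into any finitely generated virtually soluble group of finite rank, even one with unsolvable word problem. If the group is recursively presented, we also solve the twisted conjugacy problem and count the classes that meet a normal subgroup. The rank condition is sharp: finiteness of the Reidemeister number is undecidable in a subgroup of a direct power of each lamplighter group.
\end{abstract}

\maketitle

\section{Introduction}

A pair of group homomorphisms $\varphi,\psi\colon H\to G$ turns $G$ into a right $H$-set, with $h$ sending $g$ to $(h\varphi)^{-1}g(h\psi)$. The orbits are the \emph{$(\varphi,\psi)$-twisted conjugacy classes}, and their number is the \emph{Reidemeister number} $R(\varphi,\psi)$. For a normal subgroup $N$ of $G$, we write $R_N(\varphi,\psi)$ for the number of classes that meet $N$. These invariants come from topological coincidence theory, and they also count double cosets and orbits of affine actions. We are concerned with two problems.

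\begin{probA}
Given $\varphi$ and $\psi$, compute $R(\varphi,\psi)$ and, if it is finite, find one element of each class.
\end{probA}

\begin{probB}
Given $\varphi$, $\psi$ and $N$, compute $R_N(\varphi,\psi)$ and, if it is finite, find one element of $N$ in each class that meets $N$.
\end{probB}

Here $G$ comes with a finite generating set, and its elements are given as words. The group $H$ may be any finitely generated group, the homomorphisms are given by the images of its generators, and $N$ is given as the normal closure of a finite set. The \emph{twisted conjugacy problem} asks whether two given elements lie in the same class.

Tertooy \cite{Ter} solved Problems A and B when $G$ and $H$ are polycyclic-by-finite, extending joint work with Dekimpe on the case $G=H$ \cite{DT}. He has since related finiteness of $R(\varphi,\psi)$ to Hirsch lengths in the same class of groups \cite{Ter2}. The twisted conjugacy problem has been solved for polycyclic groups by Roman'kov \cite{Rom}, and for automorphisms and endomorphisms of soluble Baumslag--Solitar groups in \cite{MRV,Roy}.

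All of these groups are virtually soluble of finite (Pr\"ufer) rank, as is every finitely generated virtually soluble matrix group over a number field. In this larger class, the word problem and versions of the membership and conjugacy problems were treated by Cannonito and Robinson \cite{CR,Rob}, and algorithms for ranks are given in \cite{DFO}. The class contains uncountably many finitely generated groups, so most of them have unsolvable word problem. This turns out to be no obstacle to Problem A.

\begin{algA}
For every finitely generated virtually soluble group $G$ of finite rank, there exists an algorithm that solves Problem A in $G$.
\end{algA}

\begin{algB}
If such a group $G$ is recursively presented, then there exist algorithms that solve Problem B and the twisted conjugacy problem in $G$. These algorithms are uniform in $G$ when $G$ is given in either of the following ways:
\begin{enumerate}[label=(\roman*)]
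\item as the quotient of a virtually soluble group $\Gamma\le\GL_n(\QQ)$, specified by finitely many generators, by the normal closure of a finite set;
\item by a finite presentation, provided that $G$ is residually finite.
\end{enumerate}
\end{algB}

Polycyclic-by-finite groups are residually finite, so case (ii) contains the main result of \cite{Ter}. The hypothesis of a recursive presentation is necessary (Proposition~\ref{prop:converse}). Finite rank is necessary too, in the following sense.

\begin{thmC}
For every prime $p$ there exist an integer $k$ and a finitely generated metabelian group $G\le(C_p\wr\ZZ)^k$ in which it is undecidable, and in fact $\Pi^0_2$-hard, whether $R(\varphi,\psi)$ is finite. The twisted conjugacy problem for pairs of homomorphisms into $G$ is unsolvable as well. Both statements hold with $H$ free.
\end{thmC}

\begin{corD}
Let $G$ be a finitely generated group that is virtually soluble or linear over a field. Then Problem A is solvable in every finitely generated section of every finite direct power of $G$ if and only if $G$ is virtually soluble of finite rank.
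\end{corD}

Like the algorithm in \cite{Ter}, ours descends a normal series and passes to a stabiliser at each step. However, the stabilisers are no longer finitely generated, and the classes need not be separable in finite quotients. We therefore represent a subgroup by the $p$-adic closures of its unipotent part, and compute with these in the first-order theory of $\QQ_p$. For earlier uses of $p$-adic methods in decision problems, and of $p$-adic completions and contraction subgroups for soluble groups, see \cite{GS} and \cite{Abe,KL}, respectively.

We make no claims about efficiency. We also leave open whether residual finiteness can be removed from (ii), and whether one can take $k=1$ in Theorem C.

Sections~\ref{sec:prelim} and~\ref{sec:setup} collect background and set up our way of representing subgroups. Sections~\ref{sec:layer} to~\ref{sec:general} treat successively larger classes of groups and yield Algorithms B and A. Theorem C and Corollary D are proved in Section~\ref{sec:infinite}, and Section~\ref{sec:appl} gives applications.

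\section{Preliminaries}\label{sec:prelim}

Maps other than $\exp$ and $\log$ are written on the right. We put $x^y=y^{-1}xy$, and $\gen{Y^\Lambda}$ is the subgroup generated by the $\Lambda$-conjugates of $Y$. A virtually soluble group $X$ is \emph{minimax} if it has a finite series with finite, cyclic or quasicyclic factors. The number $m_p(X)$ of factors $C_{p^\infty}$ is an invariant of $X$ and is additive in extensions.

\begin{theorem}\label{thm:structure}
A finitely generated virtually soluble group $G$ has finite rank if and only if it is minimax, if and only if it has no section $C_p\wr\ZZ$ with $p$ prime. These conditions hold if $G\le\GL_n(\QQ)$. Whenever they hold:
\begin{enumerate}[label=(\roman*)]
\item the finite residual $E$ of $G$ is a direct product of finitely many quasicyclic groups, and $G/E$ is virtually torsion-free and linear over $\QQ$;
\item $G$ is a quotient of a finitely generated virtually soluble subgroup of some $\GL_n(\QQ)$.
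\end{enumerate}
\end{theorem}

The statement on sections is due to Kropholler \cite{Kro}, and (ii) is due to Kropholler and Lorensen \cite[Thm.~1.5]{KL}. For the rest, see \cite{LR} and \cite{DFO}.

\begin{theorem}[Howie {\cite[Thm.~B]{How}}]\label{thm:howie}
If a finitely generated virtually abelian group acts affinely on an abelian group $A$ with finitely many orbits, then $A$ is finitely generated.
\end{theorem}

We rely on the following known algorithms.
\begin{enumerate}[label=(A\arabic*)]
\item In polycyclic-by-finite groups one can test membership, and compute intersections and presentations of subgroups \cite{BCRS}. For an affine action of one such group on another, in particular for twisted conjugation, one can decide whether two points share an orbit, find an element moving one to the other, compute stabilisers, count the orbits, and find representatives if there are finitely many \cite[Sec.~10]{Ter}.
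\item A finitely generated virtually soluble group $\Gamma\le\GL_n(\QQ)$ can be conjugated effectively into a block upper triangular form whose block diagonal parts form a virtually abelian group. A presentation of the latter group can be computed \cite[Sec.~4]{DFO}.
\item Given commuting invertible rational matrices $M_1,\dots,M_k,M$, one can compute the set of integer solutions of $M_1^{e_1}\cdots M_k^{e_k}=M$, which is empty or a coset of a lattice \cite{BBCIL}.
\item The first-order theory of the field $\QQ_p$ is decidable, uniformly in $p$ (Ax--Kochen \cite{AK} and Ershov). Every formula is equivalent to a Boolean combination of conditions ``$f=0$'' and ``$f$ is a $k$-th power'', with $f$ an integer polynomial \cite{Mac}.
\end{enumerate}

\begin{lemma}\label{lem:vector}
Given an affine action of a finitely generated virtually abelian group $Q$ on $\QQ^d$ and points $v,w$, one can find an element moving $v$ to $w$ or show that none exists. One can also compute generators of the stabiliser of $v$.
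\end{lemma}
\begin{proof}
Adding a coordinate makes the action linear, and treating each coset of an abelian subgroup of finite index separately lets us assume that $Q$ is abelian. Let $\mathcal A$ be the matrix algebra spanned by $Q$. We may assume that $w=vM$ for some $M\in\mathcal A$ that is invertible on $v\mathcal A$, since otherwise $w$ is not in the orbit. As $\mathcal A$ is commutative, $vq=w$ if and only if $q$ and $M$ agree on $v\mathcal A$. Now apply (A3).
\end{proof}

The ring $\ZZ_p$ is definable in $\QQ_p$. By (A4), the elements of $\QQ_p$ that are definable without parameters are precisely those algebraic over $\QQ$. A $p$-adic number is \emph{computable} if some algorithm approximates it to any prescribed precision.

\begin{lemma}\label{lem:param}
Let $\alpha$ be a fixed finite tuple of computable $p$-adic numbers. Then the theory of $\QQ_p$ with parameters $\alpha$ is decidable.
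\end{lemma}
\begin{proof}
Eliminate quantifiers using (A4). The rational polynomials vanishing at $\alpha$ form a fixed finitely generated ideal, so we can decide whether $f(\alpha)=0$. If $f(\alpha)\ne0$, then by Hensel's lemma a close enough approximation shows whether it is a $k$-th power.
\end{proof}

Next, let $S$ be a finite set of primes and let $X$ be a subgroup of the unitriangular group $\UT_n(\ZZ[1/S])$. Subgroups of $\ZZ[1/S]^d$ are regarded as a special case. The $\QQ$-span $\fl(X)$ of $\log X$ is a Lie algebra, and every element of $\exp\fl(X)$ has a positive power in $X$; see \cite[Ch.~6]{Seg}. Let $X_p$ be the closure of $X$ in $\UT_n(\QQ_p)$, and set
\begin{gather*}
\fl_p(X)=\fl(X)\otimes\QQ_p,\\
\fd_p(X)=\set{v\in\fl_p(X)}{\exp(\QQ_pv)\subseteq X_p},\qquad D_p(X)=\exp\fd_p(X).
\end{gather*}
For a tuple $\bx=(x_1,\dots,x_m)$ in $X$ and a ring $R\subseteq\QQ_p$, let $\bx^R$ be the set of products $x_1^{t_1}\cdots x_m^{t_m}$ with $t_j\in R$. The following facts are essentially standard.

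\begin{proposition}\label{prop:uni}
Let $X,Y\le\UT_n(\ZZ[1/S])$.
\begin{enumerate}[label=(\roman*)]
\item $X_p$ is open in $\exp\fl_p(X)$, and for almost all $p$ it consists of the $p$-integral points of that group. Moreover, $X=\exp\fl(X)\cap\bigcap_pX_p$.
\item $(X\cap Y)_p=X_p\cap Y_p$ and $\fl(X\cap Y)=\fl(X)\cap\fl(Y)$. If $X$ normalises $Y$, then $(XY)_p=X_pY_p$ and $\fl(XY)=\fl(X)+\fl(Y)$. If $\delta\colon\exp\fl(X)\to\QQ^d$ is a homomorphism with $X\delta\le\ZZ[1/S]^d$, then $(X\delta)_p=X_p\delta$.
\item $\fd_p(X)$ is an ideal of $\fl_p(X)$, and it is zero for $p\notin S$. Some finitely generated $X^0\le X$ satisfies $\fl(X^0)=\fl(X)$ and $X_p=X^0_pD_p(X)$ for all $p$.
\item $\dim\fd_p(X)=m_p(X)$ and $\fd_p(X\cap Y)=\fd_p(X)\cap\fd_p(Y)$. If $X$ normalises $Y$, then $\fd_p(XY)=\fd_p(X)+\fd_p(Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose that $X$ is finitely generated, with Mal'cev basis $\bx$. Then $X=\bx^\ZZ$, $X_p=\bx^{\ZZ_p}$ and $\exp\fl(X)=\bx^\QQ$, and the exponents $t_j$ are rational polynomials in the matrix entries. This gives (i). In general, $X$ is an ascending union of finitely generated groups $X(k)$ with Lie algebra $\fl(X)$. The union of the open groups $X(k)_p$ is closed, so it equals $X_p$, and it equals $X(1)_p$ for almost all $p$. Hence (i) passes to $X$.

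(ii) Put $\fl=\fl(X)\cap\fl(Y)$. By (i), $X\cap Y$ consists of the points of $\exp\fl$ that lie in every $X_p\cap Y_p$. These groups are open in $\exp(\fl\otimes\QQ_p)$ and are almost always the $p$-integral points. So the first claim follows from strong approximation for the vector space $\fl$. The groups $X_pY_p$ and $X_p\delta$ are open, hence closed, in $\exp(\fl_p(X)+\fl_p(Y))$ and in the $\QQ_p$-span of $X\delta$, respectively. They contain $XY$ and $X\delta$ as dense subgroups.

(iii) A nilpotent group is radicable if and only if its abelianisation is divisible. Hence $X_p$ has a largest radicable subgroup. By the Mal'cev correspondence, its logarithm is a Lie algebra over $\QQ$, whose closure is a Lie algebra over $\QQ_p$. So this subgroup is $D_p(X)$. It is normal in the open group $X_p$, so $\fd_p(X)$ is an ideal. If $p\notin S$, then $X_p$ is compact and $\fd_p(X)=0$.

Suppose that $\log(X_p/D_p(X))$ contains vectors $v_k$ with $\|v_k\|\to\infty$, and let $v$ be a limit point of the unit vectors $\|v_k\|v_k$. This closed set contains every $\ZZ_pv_k$, hence also $\QQ_pv$. The preimage of $\exp(\QQ_pv)$ in $X_p$ is then radicable, a contradiction. So $X_p/D_p(X)$ is compact, and we can take $X^0=X(k)$ for large $k$.

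(iv) The statement on intersections follows from (ii). If $X\le\ZZ[1/S]^d$, then the $p$-part of $X/X^0$ is $X_p/X^0_p$, which is divisible of rank $\dim\fd_p(X)$. The general formula for $m_p$ follows by induction along the superdiagonals. Indeed, for $\delta$ as in (ii), the kernel of the linear map induced on $\fd_p(X)$ is $\fd_p(X\cap\ker\delta)$, and its image is $\fd_p(X\delta)$ by (iii). Finally, $\fd_p(XY)\supseteq\fd_p(X)+\fd_p(Y)$, and both sides have dimension $m_p(X)+m_p(Y)-m_p(X\cap Y)$.
\end{proof}

\section{Setup and tools}\label{sec:setup}

From now on, $\Gamma\le\GL_n(\ZZ[1/S])$ is a finitely generated virtually soluble group in the block form of (A2), and $\mu$ is the projection onto the block diagonal. For $X\le\Gamma$ we put $X_u=X\cap\ker\mu$. We abbreviate $(X_u)_p$, $\fl(X_u)$ and $\fd_p(X_u)$ to $X_p$, $\fl(X)$ and $\fd_p(X)$. Everything we prove for $\Gamma$ also applies to $\Gamma\times\Gamma\le\GL_{2n}(\ZZ[1/S])$.

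\begin{definition}
A \emph{description} of a subgroup $X\le\Gamma$ consists of
\begin{itemize}
\item finitely many elements of $X$ whose images generate $X\mu$,
\item a basis of $\fl(X)$ and an algorithm that enumerates $X_u$,
\item an algorithm that returns, for each prime $p$, a formula defining $X_p$ over $\QQ_p$.
\end{itemize}
Subgroups of $\ZZ[1/S]^d$ are described by the last two items.
\end{definition}

For $p\in S$, we allow the formulas to involve a tuple of computable parameters that is fixed once and for all. None of the constructions in Sections~\ref{sec:setup} to~\ref{sec:linear} introduces new parameters. By (A4) and Lemma~\ref{lem:param}, we can decide every first-order statement about the groups $X_p$. For instance, we can compute $\dim\fd_p(X)$.

\begin{algo}\label{alg:basic}
Given a described group $X$, one can test membership in $X$, and find a finite set of primes outside which $X_p$ consists of the $p$-integral points of $\exp\fl_p(X)$. For described unitriangular groups $X$ and $Y$, one can describe the groups $X\cap Y$, $XY$ and $X\delta$ of Proposition~\ref{prop:uni}(ii). One can also describe $X\cap\exp\fl$ for any given rational Lie algebra $\fl$ of strictly upper triangular matrices.
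\end{algo}
\begin{proof}
Find a tuple $\bx$ in $X_u$ whose logarithms form a basis of $\fl(X)$ adapted to a central series. Then $\exp\fl(X)=\bx^\QQ$, and the exponents are computable polynomials in the matrix entries. Let $T$ consist of $S$ and the primes in the denominators of these polynomials. For $p\notin T$, every $p$-integral point lies in $\bx^{\ZZ_p}\subseteq X_p$, so $T$ is as required. By Proposition~\ref{prop:uni}(i), membership in $X_u$ now comes down to finitely many first-order sentences. Membership in $X$ reduces to this by (A1).

The remaining descriptions are supplied by Proposition~\ref{prop:uni}(ii). For the last one, take $Y=\exp\fl\cap\UT_n(\ZZ[1/S])$. By strong approximation, $Y_p$ is all of $\exp(\fl\otimes\QQ_p)$ for $p\in S$, and consists of the $p$-integral points otherwise.
\end{proof}

In particular, we can find a group $X^0$ as in Proposition~\ref{prop:uni}(iii) by searching. Once $\fl(X^0)=\fl(X)$, only finitely many primes have to be checked.

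To obtain descriptions in the first place, we need to know where divisibility comes from.

\begin{lemma}\label{lem:contract}
Let $\Lambda\le\Gamma$ be finitely generated, let $Y\subseteq\Lambda_u$ be finite, and put $X=\gen{Y^\Lambda}$. Then $\fd_p(X)$ is generated, as a Lie algebra, by the subalgebras
\[\fc_p(\lambda)=\set{v\in\fl_p(X)}{v^{\lambda^k}\to0\text{ as }k\to\infty},\qquad\lambda\in\Lambda.\]
Moreover, one can compute a description of $X$ without parameters.
\end{lemma}
\begin{proof}
Let $\fd$ be the Lie algebra generated by the $\fc_p(\lambda)$. It is invariant under $\Lambda\ge X$, so it is an ideal. As $X_p$ is open and $\Lambda$-invariant, it contains each $\exp\fc_p(\lambda)$. Thus $\fd\subseteq\fd_p(X)$.

On $\fl_p(X)/\fd$, every eigenvalue of every element of $\Lambda$ has absolute value $1$. A subgroup of finite index in $\Lambda$ is triangular over a finite extension of $\QQ_p$. Being finitely generated, it becomes integral on this quotient after conjugation by a diagonal matrix. So $\Lambda$ acts boundedly on $\fl_p(X)/\fd$, and the image of $X$ in $\exp(\fl_p(X)/\fd)$ is generated by a bounded set. In a unipotent $p$-adic group, such a subgroup is bounded. Hence $\fd_p(X)=\fd$.

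We compute $\fl(X)$ as the smallest $\Lambda$-invariant Lie algebra containing $\log Y$. The space $\fc_p(\lambda)$ is definable: it is the kernel of $f(\lambda)$, where $f(z)\in\ZZ_p[z]$ is the monic factor of largest degree of the characteristic polynomial that is congruent to a power of $z$ modulo $p$. Given $p$, run through all tuples $\bx$ in $X$ and all Lie algebras $\fd'$ generated by finitely many $\fc_p(\lambda)$. The definable set $P=\bx^{\ZZ_p}\exp\fd'$ is closed and lies in $X_p$. Stop when $P$ is a subgroup that contains $Y$ and is normalised by the generators of $\Lambda$; then $P=X_p$. The search ends by Proposition~\ref{prop:uni}(iii).
\end{proof}

\begin{algo}\label{alg:closure}
Given a finitely generated $\Lambda\le\Gamma$, a finite set $Y\subseteq\Lambda$ and a described normal subgroup $K$ of $\Gamma$, one can describe $\gen{Y^\Lambda}K$. In particular, one can describe $\Lambda K$.
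\end{algo}
\begin{proof}
Add to $Y$ and to $\Lambda$ finitely many elements of $K$ whose images generate $K\mu$. This does not change $\gen{Y^\Lambda}K$. With $M=\gen{Y^\Lambda}$, we now have $(MK)\mu=M\mu$ and $(MK)_u=M_uK_u$. So it is enough to describe $M$.

Add $\Lambda$-conjugates to $Y$ until $Y\mu$ generates $M\mu$, and compute a presentation of $M\mu$ on these generators. Let $Y'\subseteq M_u$ consist of its relators evaluated on $Y$, together with the elements $y^\lambda w^{-1}$. Here $y\in Y$, the element $\lambda$ is a generator of $\Lambda$ or the inverse of one, and $w\in\gen Y$ is chosen with $w\mu=(y^\lambda)\mu$. Put $X=\gen{Y'^\Lambda}$. Then $\gen YX$ is normalised by $\Lambda$, so it equals $M$. The generators of $M/X$ satisfy the defining relations of $M\mu$, so $M_u=X$. Now apply Lemma~\ref{lem:contract}.
\end{proof}

The group $\Gamma\times\Gamma$ acts on $\Gamma$ by $g\cdot(a,b)=a^{-1}gb$. For $L\le\Gamma\times\Gamma$, $g\in\Gamma$ and $N\trianglelefteq\Gamma$, define
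\[L^g=\set{(a^g,b)}{(a,b)\in L},\qquad L[N]=\set{(a,b)\in L}{a^{-1}b\in N}.\]
A description of $L$ yields one of $L^g$ by conjugation. The next lemma is the decomposition used in \cite[Sec.~3]{Ter}.

\begin{lemma}\label{lem:fibre}
The map $x\mapsto gx$ sends $L^g$-orbits onto $L$-orbits. It induces a bijection from the $L^g[N]$-orbits on $N$ to the $L$-orbits that meet $gN$.
\end{lemma}
\begin{proof}
We have $a^{-1}(gx)b=g\,(a^g)^{-1}xb$. For $x\in N$, the element $(a^g)^{-1}xb$ lies in $N$ if and only if $(a^g)^{-1}b$ does.
\end{proof}

\section{Abelian layers}\label{sec:layer}

Put $\Gamma_0=\Gamma$ and $\Gamma_1=\Gamma_u$. For $i\ge1$, let $\sigma_i\colon\Gamma_i\to V_i$ be the homomorphism that reads off the $i$-th block superdiagonal, where $V_i$ is the rational vector space of all such superdiagonals, and put $\Gamma_{i+1}=\ker\sigma_i$. Then $\Gamma_n=1$.

In this section we fix $i\ge1$ and a described group $L\le\Gamma\times\Gamma$ with $L=L[\Gamma_i]$. It acts affinely on $V_i$, compatibly with $\sigma_i$, by
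\[v\cdot(a,b)=v^{a}+(a,b)\delta,\qquad\text{where }(a,b)\delta=(a^{-1}b)\sigma_i.\]
The linear part depends only on $a\mu$. So $L_u$ acts by translations, and $\delta$ restricts to a polynomial homomorphism on $L_u$. By Algorithm~\ref{alg:basic} we can describe $B=L_u\delta$; let $\fb$ be its $\QQ$-span. Since $L_u$ is normal in $L$, the group $B$ is invariant under the linear parts. Hence the finitely generated virtually abelian group $Q=L\mu$ acts affinely on $V_i/B$ and on $V_i/\fb$.

\begin{algo}\label{alg:layerorbit}
Given $v\in V_i$, one can find $l\in L$ with $v\cdot l=0$ or show that none exists. One can also describe the stabiliser $L[\Gamma_{i+1}]$ of $0$.
\end{algo}
\begin{proof}
Apply Lemma~\ref{lem:vector} to $V_i/\fb$. Either $v$ is not in the orbit of $0$, or we can move $v$ into $\fb$. We also obtain elements $l_1,\dots,l_r\in L$ whose images generate the stabiliser $Q_1\le Q$ of $0+\fb$.

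Choose $e\ge1$ such that $l_j\delta\in e^{-1}B$ for all $j$. Then $Q_1$ preserves $e^{-1}B/B$, which is finite because $B$ has finite rank. So the $Q_1$-orbit of $0+B$ is finite, and we can list it using the membership test for $B$. This shows whether $v$ can be moved into $B$. By Schreier's lemma, it also gives generators of the stabiliser $Q_2\le Q$ of $0+B$.

Any point of $B$ is moved to $0$ by an element of $L_u$, which we can find by enumeration. This settles the first claim, and it lets us lift the generators of $Q_2$ to elements that fix $0$. Thus $L[\Gamma_{i+1}]$ has image $Q_2$ under $\mu$, and its unipotent part $L_u\cap\ker\delta$ is described by Algorithm~\ref{alg:basic}.
\end{proof}

\begin{algo}\label{alg:layercount}
Given a described subgroup $A$ of $\Gamma_i\sigma_i$ that is invariant under the affine action, one can count the $L$-orbits on $A$, and find representatives if there are finitely many.
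\end{algo}
\begin{proof}
We have $B\le A$, and the $L$-orbits on $A$ correspond to the $Q$-orbits on $A/B$. If $\fd_p(A)\neq\fd_p(B)$ for some $p\in S$, then $m_p(A/B)>0$. In that case $A/B$ is not finitely generated, and there are infinitely many orbits by Theorem~\ref{thm:howie}.

Otherwise, find $A^0\le A$ as in Proposition~\ref{prop:uni}(iii). The groups $A$ and $A^0+B$ have the same span and the same closures, so they are equal by Proposition~\ref{prop:uni}(i). The group $A^0\cap B$ has finite index in the lattice $A^0\cap\fb$, so the membership test for $B$ yields generators for it. We thus obtain a finite presentation of $A/B\cong A^0/(A^0\cap B)$, and we can express the action of $Q$ in terms of it. Now apply (A1).
\end{proof}

\section{Linear groups}\label{sec:linear}

We now put the layers together.

\begin{algo}\label{alg:orbit}
Given a described group $L\le\Gamma\times\Gamma$, one can decide whether two elements $g,g'\in\Gamma$ lie in the same $L$-orbit. Given also a described normal subgroup $N$ of $\Gamma$, one can describe $L[N]$.
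\end{algo}
\begin{proof}
By Lemma~\ref{lem:fibre} we may assume that $g=1$. Using (A1) in $\Gamma\mu$, we either move $g'$ into $\Gamma_1$ or show that this is impossible. The group $L[\Gamma_1]$ has unipotent part $L_u$, and its image under $\mu$ is the intersection of $L\mu$ with the diagonal. So we can describe it. If $g'\in\Gamma_i$ and some element of $L$ moves $g'$ to $1$, then this element lies in $L[\Gamma_i]$. We therefore apply Algorithm~\ref{alg:layerorbit} to $L[\Gamma_i]$ for $i=1,\dots,n-1$ in turn. This decides the first question, and it describes $L[\Gamma_n]=L[1]$.

For described $X,Y\le\Gamma$, the group $(X\times Y)[1]$ is the diagonal copy of $X\cap Y$. So we can describe intersections in $\Gamma$, and likewise in $\Gamma\times\Gamma$. Finally, $L[N]=L\cap\Delta(1\times N)$, where $\Delta$ is the diagonal of $\Gamma\times\Gamma$, and the second group is described by Algorithm~\ref{alg:closure}.
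\end{proof}

\begin{algo}\label{alg:count}
Given described groups $L\le\Gamma\times\Gamma$ and $N\trianglelefteq\Gamma$, one can count the $L$-orbits that meet $N$, and find representatives in $N$ if there are finitely many.
\end{algo}
\begin{proof}
We use downward induction on an index $i$ with $N\le\Gamma_i$, the case $i=n$ being trivial. By Lemma~\ref{lem:fibre} and Algorithm~\ref{alg:orbit}, we may replace $L$ by $L[N]$. Put $M=N\cap\Gamma_{i+1}$, which we can describe. We count the $L$-orbits on $N/M$, using (A1) for $N\mu$ if $i=0$, and Algorithm~\ref{alg:layercount} for $N\sigma_i$ if $i\geq1$. If there are infinitely many, we return $\infty$.

Otherwise, lift representatives to $g_1,\dots,g_r\in N$. Every orbit on $N$ meets exactly one of the cosets $g_jM$. By Lemma~\ref{lem:fibre}, the orbits that meet $g_jM$ correspond under $x\mapsto g_jx$ to the $L^{g_j}$-orbits that meet $M$. These are handled by the induction hypothesis.
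\end{proof}

\section{Recursively presented groups}\label{sec:recursive}

Two more ingredients are needed for Algorithm B. The first is the only place where parameters arise.

\begin{lemma}\label{lem:kernel}
Every recursively enumerable subgroup $K$ of $\Gamma$ has a description with computable parameters. No parameters are needed if every $\fd_p(K)$ is definable without them.
\end{lemma}
\begin{proof}
The first two items of a description are clearly available. By Proposition~\ref{prop:uni}(iii), there is a tuple $\bx$ in $K_u$ with $K_p=\bx^{\ZZ_p}\exp\fd_p(K)$ for all $p$. It remains to find a computable basis of $\fd_p(K)$ for each $p\in S$.

In suitable rational coordinates on $\fl(K)$, this subspace consists of all vectors $(y,yM)$, for some $p$-adic matrix $M$. Since $K_p/\exp\fd_p(K)$ is compact, there is a constant $c\ge\|M\|$ with $\|z-yM\|\le c$ for all $(y,z)\in\log K_p$. Let $e_j$ be a standard basis vector and let $k\ge0$. As $K_u$ is dense in $K_p$, enumerating it will produce some $(y,z)\in\log K_u$ with $\|y-p^{-k}e_j\|\le1$. Then $\|p^kz-e_jM\|\le cp^{-k}$. So the entries of $M$ are computable.
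\end{proof}

\begin{algo}\label{alg:rep}
Given a finite presentation of a residually finite, virtually soluble group $G$ of finite rank, one can find a faithful representation $G\to\GL_n(\QQ)$.
\end{algo}
\begin{proof}
We can enumerate the rational representations of $G$, and one of them is faithful by Theorem~\ref{thm:structure}. So it suffices to give a procedure that halts exactly when a given representation $\rho$ is faithful.

Put $\Gamma=G\rho$ and $X=\Gamma_u$. A presentation of $\Gamma\mu$ gives a finite set whose normal closure in $G$ is $N=\ker(\rho\mu)$. Let $P(k)$ be generated by the conjugates of this set by words of length at most $k$, and put $X(k)=P(k)\rho$. Find $j$ such that $X(j)$ can serve as $X^0$ in Proposition~\ref{prop:uni}(iii). The groups $\Omega_p=X(j+1)_p\cap D_p(X)$ are compact, and trivial for $p\notin S$.

For $p\in S$, $\lambda\in G$ and $e\in\ZZ$, with $\lambda$ acting through $\rho$, consider the compact set
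\[\exp\set{v\in\fc_p(\lambda)}{\|v^{\lambda^m}\|\le p^e\text{ for all }m\ge0},\]
which we call a \emph{$\lambda$-ball}. Conjugation by $\lambda$ maps it into itself. It is definable, since by the Cayley--Hamilton theorem only $m<\dim\fl(X)$ need be tested. By Lemma~\ref{lem:contract}, $D_p(X)$ is the union of the countably many finite products of balls. By Baire's theorem one such product has an interior point, so every compact subset of $D_p(X)$ lies in a finite product of balls.

For each $p\in S$, search for balls whose product contains $\Omega_p$. Then find $k>j$ such that, for each $p\in S$, the group $X(k)_p$ contains the chosen balls. Let $k'$ be $k$ plus the greatest length of an element $\lambda$ involved. Compute a presentation of the finitely generated nilpotent group $X(k')$ on the images of the generators of $P(k')$, and halt once all its relators have been derived in $G$. This happens if and only if $\rho$ is injective on $P(k')$. In particular, it happens if $\rho$ is faithful.

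Conversely, suppose that the procedure halts, and let $\pi$ be a homomorphism from $G$ to a finite group $F$. Identify $P(k')$ with $X(k')$. Then $\pi$ extends continuously to its profinite completion $\prod_pX(k')_p$. By continuity, $(x^\lambda)\pi=(x\pi)^{\lambda\pi}$ for $x\in X(k)_p$ and each $\lambda$ involved. If $x$ lies in a chosen $\lambda$-ball, then the elements $x^{\lambda^m}$ stay in $X(k)_p$ and tend to $1$, so $x\pi=1$. Hence $\pi$ kills every $\Omega_p$, and we obtain a homomorphism
\[\pi'\colon X\longrightarrow\prod_pX_p/D_p(X)\cong\prod_pX(j+1)_p/\Omega_p\longrightarrow F\]
that agrees with $\pi$ on $X(j+1)$. Let $g$ be a generator of $G$ or the inverse of one. The identity $(x^g)\pi'=(x\pi')^{g\pi}$ holds on $X(j)$, whose image in the product is dense, so it holds on $X$. It follows that $\rho\pi'=\pi$ on $N$, and therefore $\ker\rho\le\ker\pi$. As $G$ is residually finite, $\rho$ is faithful.
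\end{proof}

\begin{proof}[Proof of Algorithm B]
Write $G=\Gamma/K$, using Theorem~\ref{thm:structure}(ii). If $G$ is recursively presented, then $K$ is recursively enumerable, and we fix a description of $K$ by Lemma~\ref{lem:kernel}. In case (i), Algorithm~\ref{alg:closure} computes a description without parameters from the input. Case (ii) reduces to case (i) by Algorithm~\ref{alg:rep}.

Let $\Lambda\le\Gamma\times\Gamma$ be generated by lifts of the pairs $(h\varphi,h\psi)$, where $h$ runs over the generators of $H$. The orbits of $L=\Lambda(K\times K)$ on $\Gamma$ are the preimages of the twisted conjugacy classes. Algorithm~\ref{alg:closure} describes both $L$ and the preimage of $N$ in $\Gamma$. Now apply Algorithms~\ref{alg:orbit} and~\ref{alg:count}. The resulting matrices are turned into words by enumeration.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $G$ be a finitely generated virtually soluble group of finite rank. If Problem B or the twisted conjugacy problem is solvable in $G$, then $G$ has solvable word problem, and so is recursively presented.
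\end{proposition}
\begin{proof}
For the twisted conjugacy problem, take $H=1$. For Problem B, let $E$ be the finite residual and let $N$ be the finite normal subgroup generated by the elements of prime order in $E$. Since $G/E$ is linear over $\QQ$, we can decide whether a given $w\in G$ lies in $E$. Suppose that it does. Let $H=\ZZ$, let $\varphi$ be trivial and let $\psi$ send a generator to $w$. Then $R_N(\varphi,\psi)=[N:N\cap\gen w]$, which equals $|N|$ if and only if $w=1$.
\end{proof}

\section{General case}\label{sec:general}

Let $G=\Gamma/K$ be any finitely generated virtually soluble group of finite rank, with finite residual $E=\tilde K/K$. The subspaces $\fd_p(K)$ may now fail to have computable bases. We show that Problem A depends on them only through a rank condition, and that this condition can be decided regardless.

\begin{lemma}\label{lem:residual}
Let $C\le\Gamma\times\Gamma$ satisfy $C=C[\tilde K]$, so that $C$ acts on $E$. Put $W_p=\set{w-v}{(v,w)\in\fd_p(C)}$. The following are equivalent:
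\begin{enumerate}[label=(\roman*)]
\item $C$ has finitely many orbits on $E$;
\item $C$ is transitive on $E$;
\item $\dim(W_p+\fd_p(K))-\dim\fd_p(K)=m_p(E)$ for every $p\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient $\tilde K\mu/K\mu$ of $E$ is finitely generated and divisible, hence trivial. So $E$ lies in the nilpotent group $\Gamma_uK/K$. The series defined by $E_1=E$ and $E_{j+1}=[E_j,\Gamma_u]$ therefore reaches $1$. Its terms are normal in $G$. They are also divisible, as $E_{j+1}$ is generated by homomorphic images of $E_j$.

Let $C_j$ be the stabiliser in $C$ of the set $E_j$. Then $(C_j)_u$ acts on $E_j/E_{j+1}$ by translations. These form a subgroup $B_j\cong(C_j)_u/(C_{j+1})_u$ of $E_j/E_{j+1}$.

If (i) holds, then $C_j$ has finitely many orbits on $E_j$. Hence $C_j\mu$ has finitely many orbits on the divisible group $(E_j/E_{j+1})/B_j$, which is thus trivial by Theorem~\ref{thm:howie}. Conversely, if $B_j=E_j/E_{j+1}$ for all $j$, then $C_u$ moves any point of $E$ to $1$, one layer at a time. So (i) and (ii) are both equivalent to $B_j=E_j/E_{j+1}$ for all $j$. As these factors are finite products of quasicyclic groups for primes in $S$, this means that $\sum_jm_p(B_j)=m_p(E)$ for all $p\in S$.

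This sum equals $m_p(C_u)-m_p(C^*)$, where $C^*=C_u\cap\Delta_u(1\times K_u)$ is the stabiliser of $1\in E$ in $C_u$. By Proposition~\ref{prop:uni}(iv),
\[\fd_p(C^*)=\set{(v,w)\in\fd_p(C)}{w-v\in\fd_p(K)}.\]
So the sum is the dimension of the image of $W_p$ modulo $\fd_p(K)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\fe$ be any fixed subspace of $\QQ_p^d$. There exists an algorithm that computes $\dim(W+\fe)$ from a parameter-free formula defining a subspace $W\le\QQ_p^d$.
\end{lemma}
\begin{proof}
Let $\Bbbk$ be the field of algebraic numbers in $\QQ_p$. Fix a matrix whose rows form a basis of $\fe$, and let $\beta_1,\dots,\beta_t$ be its minors of all sizes, including the empty minor $1$. Let $\mathcal L\le\QQ_p^t$ be spanned by the vectors $c\in\Bbbk^t$ with $\sum_jc_j\beta_j=0$. It has a basis in $\Bbbk^t$, so it is defined by some parameter-free formula, which we fix. For $c\in\Bbbk^t$, we have $\sum_jc_j\beta_j=0$ if and only if $c\in\mathcal L$.

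The reduced echelon basis of $W$ is definable without parameters, so its entries lie in $\Bbbk$. Stack it on the basis of $\fe$. By Laplace expansion, each minor of the stacked matrix has the form $\sum_jc_j\beta_j$, where we can write down a formula defining $c\in\Bbbk^t$. So (A4) decides which minors vanish, and this gives the rank.
\end{proof}

\begin{proof}[Proof of Algorithm A]
The group $\tilde K$ is recursively enumerable, because $\Gamma/\tilde K$ is linear over $\QQ$. Put $X=\Gamma_u\cap\exp\fl(\tilde K)$. Then $X/\tilde K_u$ is periodic and embeds in the virtually torsion-free group $\Gamma/\tilde K$, so it is finite. Hence $\fd_p(\tilde K)=\fd_p(X)$, which is definable without parameters by Algorithms~\ref{alg:basic} and~\ref{alg:closure}. By Lemma~\ref{lem:kernel}, we may fix a description of $\tilde K$ without parameters.

Given $\varphi$ and $\psi$, define $\Lambda$ as in the proof of Algorithm B, and solve Problem A in $G/E$ by that algorithm. If there are infinitely many classes, return $\infty$. Otherwise, lift representatives to $g_1,\dots,g_r\in\Gamma$. By Lemma~\ref{lem:fibre}, the classes of $G$ lying over that of $g_j$ correspond to the orbits of $C=\Lambda^{g_j}[\tilde K]$ on $E$. Algorithm~\ref{alg:orbit} describes $C$ without parameters. So Lemma~\ref{lem:rank}, with $\fe=\fd_p(K)$, decides condition (iii) of Lemma~\ref{lem:residual}. If it fails for some $j$, return $\infty$. If it holds for every $j$, then $R(\varphi,\psi)=r$, and the images of $g_1,\dots,g_r$ in $G$ are representatives.
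\end{proof}

\section{Groups of infinite rank}\label{sec:infinite}

We prove Theorem C by encoding a counter machine in a pair of subgroups. Storing counters as exponents of primes goes back to Minsky \cite{Min} and Conway \cite{Con}, and Kurtz and Simon \cite{KS} used it to show that the generalised Collatz problem is $\Pi^0_2$-complete. An arithmetic encoding of counter machines was also applied to double cosets, in the setting of right-angled Artin groups, by Kazachkov \cite{Kaz}. Our task is to control all configurations at once, inside one fixed metabelian group.

Fix a $\Pi^0_2$-complete set $\mathcal P$ of positive integers, and a primitive recursive predicate $\theta$ such that
\[n\in\mathcal P\iff\forall b\,\exists c\;\theta(n,b,c).\]
We may assume that $\theta(n,b,c)$ implies $\theta(n,b,c+1)$. Our machine has counters $x_1=a$, $x_2=b$, $x_3=c$ and auxiliary counters $x_4,\dots,x_m$. An instruction either increments a counter, or tests a counter for zero and decrements it if it is positive, or halts, or branches on the answer to a \emph{query}. The program is as follows.
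\begin{enumerate}
\item Query, and halt if the answer is yes.
\item Increment $a$. Query, and halt if the answer is no.
\item Increment $a$. Query, and halt if the answer is no. Decrement $a$.
\item Halt if $\theta(a,b,c)$ holds.
\item Decrement $a$, increment $c$, and return to step 1.
\end{enumerate}
Step 4 is a loop program \cite{MR} that first clears the auxiliary counters, and on completion leaves $a,b,c$ unchanged. Each of its loops counts down a counter that the body of the loop does not alter. By induction on nesting, step 4 is therefore left after finitely many instructions, from any starting instruction and any counter values. So every run either halts or reaches the start of step 1.

Let $\ell_1=2,\ell_2=3,\dots,\ell_m$ be the first $m$ primes. A non-zero integer $v=u\ell_1^{x_1}\cdots\ell_m^{x_m}$, with $u$ coprime to every $\ell_j$, stores the counters. For $n\ge1$ and $0\le i<2^n$, let $M(n,i)$ be the machine in which each query asks whether $v\equiv i\pmod{2^n}$.

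\begin{lemma}\label{lem:machine}
If $i\ne0$ or $n\in\mathcal P$, then $M(n,i)$ halts from every instruction and every $v\neq0$. Started at step 1 with $v=u2^{n-1}3^b$, the machine $M(n,0)$ halts if and only if $\theta(n,b,c)$ holds for some $c$.
\end{lemma}
\begin{proof}
Suppose that step 1 is entered with the value $v$. Passing steps 2 and 3 requires $2v\equiv4v\equiv i\pmod{2^n}$, which forces $i=0$. For $i=0$ the query asks whether $a\ge n$, so steps 1 to 3 are passed exactly when $a=n-1$ initially. The machine then tests $\theta(n,b,c)$ for increasing $c$ until it holds.
\end{proof}

\begin{proof}[Proof of Theorem C]
We define a finite set of \emph{states} $q$ with \emph{weights} $r(q)$, and \emph{moves} between pairs $(q,v)$ with $v\in\ZZ$. Every instruction is a state. Halting and query instructions have weight $1$. The other instructions give rise to extra states and to \emph{moves of the first kind}.
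\begin{itemize}
\item If $q$ increments $x_j$, add a state $q^+$. Put $r(q)=1$ and $r(q^+)=\ell_j$, and add the moves $(q,v)\to(q^+,\ell_jv)$.
\item If $q$ tests $x_j$, add states $q^+$ and $q^-$. Put $r(q)=r(q^-)=\ell_j$ and $r(q^+)=1$. Add the moves $(q,\ell_jv)\to(q^+,v)$, and the moves $(q,v)\to(q^-,v)$ for $\ell_j\nmid v$.
\end{itemize}
The \emph{moves of the second kind} do not change $v$. They lead from each extra state to the appropriate next instruction, and from each query to the instruction that $M(n,i)$ selects. Together, the moves simulate $M(n,i)$.

Let $A$ be the $\FF_p$-vector space with a basis consisting of symbols $[q,v]$. Let $\gen{s,t}\cong\ZZ^2$ act on it by
\[[q,v]^s=[q,v+1],\qquad[q,v]^t=[q,v+r(q)],\]
and put $G=\gen{s,t}\ltimes A$. This finitely generated group does not depend on $n$. For each state $q$, projecting $A$ onto the span of the $[q,v]$ and sending $s$ and $t$ to $1$ and $r(q)$ defines a homomorphism $G\to C_p\wr\ZZ$. As there are at least two different weights, these maps embed $G$ in a power of $C_p\wr\ZZ$.

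To a move $(q,v)\to(q',v')$ attach the vector $[q,v]-[q',v']$. Let $B$ be spanned by the vectors of the moves of the first kind. Let $A(n,i)$ be spanned by those of the second kind for $M(n,i)$, together with all $[q,v]$ for which $q$ is a halting instruction. The spanning set of $B$ consists of finitely many $\gen t$-orbits, and that of $A(n,0)$ consists of finitely many $\gen{s^{2^n}}$-orbits. Hence
\[U_n=\gen{s^{2^n}}A(n,0)\qquad\text{and}\qquad V=\gen tB\]
are subgroups with finite generating sets that can be computed from $n$. Map a free group $H$ of finite rank onto $U_n\times V$, and let $\varphi$ and $\psi$ be the two coordinate maps. The twisted conjugacy classes are then the double cosets $U_ngV$.

Each double coset meets exactly one of the cosets $s^iA$ with $0\le i<2^n$. We have $\gen{s^{2^n}}\cap\gen t=1$ and $A(n,0)^{s^i}=A(n,i)$. So for $x,y\in A$, the elements $s^ix$ and $s^iy$ lie in the same double coset if and only if $x-y\in A(n,i)+B$. Therefore
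\[R(\varphi,\psi)=\sum_{i=0}^{2^n-1}\bigl|A/(A(n,i)+B)\bigr|.\]
The $i$-th quotient has a basis indexed by those connected components of the graph of moves that contain no halting pair. Each pair has at most one outgoing move, and halting pairs have none. So these components consist exactly of the pairs from which $M(n,i)$ does not halt. The finitely many pairs with $v=0$ form a union of components, and $u$ is constant on every other component. By Lemma~\ref{lem:machine}, all the quotients are finite if $n\in\mathcal P$, whereas the quotient for $i=0$ is infinite if $n\notin\mathcal P$. Thus $R(\varphi,\psi)<\infty$ if and only if $n\in\mathcal P$.

Finally, let $q_1$ be the first instruction. Then $[q_1,2^{n-1}3^b]$ lies in the class $U_nV$ of the identity if and only if $\theta(n,b,c)$ holds for some $c$. If this were decidable, then $\mathcal P$ would be a $\Pi^0_1$ set, which it is not.
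\end{proof}

\begin{proof}[Proof of Corollary D]
The class of virtually soluble groups of finite rank is closed under sections and finite direct products, so one implication is Algorithm A. If $G$ is not in this class, then it has a section $C_p\wr\ZZ$. For virtually soluble $G$ this is part of Theorem~\ref{thm:structure}. Otherwise $G$ contains a free group of rank two by the Tits alternative \cite{Tit}, and this free group maps onto $C_p\wr\ZZ$. In both cases, the group of Theorem C is a section of a finite power of $G$.
\end{proof}

\section{Double cosets and affine actions}\label{sec:appl}

The reductions of \cite[Secs.~9 and~10]{Ter} carry over to our setting.

\begin{algo}
Let $G$ be a finitely generated virtually soluble group of finite rank. There exists an algorithm that, given finitely generated $U,V\le G$, counts the $(U,V)$-double cosets and finds representatives if there are finitely many. If $G$ is recursively presented, then membership in $UgV$ is decidable too.
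\end{algo}
\begin{proof}
Apply Algorithms A and B to the two projections $U\times V\to G$.
\end{proof}

By contrast, the proof of Theorem C gives a finitely generated metabelian group in which it is undecidable whether $g\in UV$, that is, whether $U\cap gV\neq\varnothing$. Dong \cite{Don} solved this coset intersection problem for finitely generated abelian-by-cyclic groups, and raised the question for metabelian groups. Our example shows that it is already unsolvable in an abelian-by-$\ZZ^2$ group.

\begin{algo}
Let $G$ and $H$ be recursively presented, finitely generated virtually soluble groups of finite rank, and let $H$ act on $G$ by automorphisms. There exists an algorithm that, given a derivation $\delta\colon H\to G$ by its values on generators, decides whether two points share an orbit under the affine action $g\cdot h=g^h(h\delta)$, counts the orbits, and finds representatives if there are finitely many.
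\end{algo}
\begin{proof}
The group $H\ltimes G$ satisfies the hypotheses of Algorithm B. The orbits are the twisted conjugacy classes of the homomorphisms $h\mapsto(h,1)$ and $h\mapsto(h,h\delta)$ that meet its normal subgroup $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} H. Abels, \emph{Finite presentability of $S$-arithmetic groups. Compact presentability of solvable groups}, Lecture Notes in Math. 1261, Springer, 1987.
\bibitem{AK} J. Ax and S. Kochen, Diophantine problems over local fields II, \emph{Amer. J. Math.} 87 (1965), 631--648.
\bibitem{BBCIL} L. Babai, R. Beals, J.-Y. Cai, G. Ivanyos and E. M. Luks, Multiplicative equations over commuting matrices, \emph{Proc. 7th ACM--SIAM SODA} (1996), 498--507.
\bibitem{BCRS} G. Baumslag, F. B. Cannonito, D. J. S. Robinson and D. Segal, The algorithmic theory of polycyclic-by-finite groups, \emph{J. Algebra} 142 (1991), 118--149.
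\bibitem{CR} F. B. Cannonito and D. J. S. Robinson, The word problem for finitely generated soluble groups of finite rank, \emph{Bull. London Math. Soc.} 16 (1984), 43--46.
\bibitem{Con} J. H. Conway, Unpredictable iterations, \emph{Proc. Number Theory Conf.}, Boulder (1972), 49--52.
\bibitem{DT} K. Dekimpe and S. Tertooy, Algorithms for twisted conjugacy classes of polycyclic-by-finite groups, \emph{Topology Appl.} 293 (2021).
\bibitem{DFO} A. S. Detinko, D. L. Flannery and E. A. O'Brien, Algorithms for linear groups of finite rank, \emph{J. Algebra} 393 (2013), 187--196.
\bibitem{Don} R. Dong, Subgroup and coset intersection in abelian-by-cyclic groups, arXiv:2309.08811.
\bibitem{GS} F. Grunewald and D. Segal, Decision problems concerning $S$-arithmetic groups, \emph{J. Symbolic Logic} 50 (1985), 743--772.
\bibitem{How} J. Howie, A remark on double cosets, arXiv:0810.1162.
\bibitem{Kaz} I. Kazachkov, The membership problem for right-angled Artin groups and mapping class groups, arXiv:2611.37215.
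\bibitem{Kro} P. H. Kropholler, On finitely generated soluble groups with no large wreath product sections, \emph{Proc. London Math. Soc.} 49 (1984), 155--169.
\bibitem{KL} P. H. Kropholler and K. Lorensen, Virtually torsion-free covers of minimax groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020); arXiv:1510.07583.
\bibitem{KS} S. A. Kurtz and J. Simon, The undecidability of the generalized Collatz problem, \emph{Lecture Notes in Comput. Sci.} 4484 (2007), 542--553.
\bibitem{LR} J. C. Lennox and D. J. S. Robinson, \emph{The theory of infinite soluble groups}, Oxford University Press, 2004.
\bibitem{Mac} A. Macintyre, On definable subsets of $p$-adic fields, \emph{J. Symbolic Logic} 41 (1976), 605--610.
\bibitem{MR} A. R. Meyer and D. M. Ritchie, The complexity of loop programs, \emph{Proc. 22nd ACM National Conf.} (1967), 465--469.
\bibitem{Min} M. L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.
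\bibitem{MRV} O. Mitra, M. Roy and E. Ventura, Twisted conjugacy in solvable Baumslag--Solitar groups, arXiv:2508.04397.
\bibitem{Rob} D. J. S. Robinson, Decision problems for soluble groups of finite rank, \emph{Illinois J. Math.} 30 (1986), 197--213.
\bibitem{Rom} V. Roman'kov, The twisted conjugacy problem for endomorphisms of polycyclic groups, \emph{J. Group Theory} 13 (2010), 355--364.
\bibitem{Roy} M. Roy, Endo-twisted conjugacy and outer fixed points in solvable Baumslag--Solitar groups, arXiv:2602.11031.
\bibitem{Seg} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.
\bibitem{Ter} S. Tertooy, Algorithms for twisted conjugacy classes of polycyclic-by-finite groups II, \emph{J. Algebra} (2026).
\bibitem{Ter2} S. Tertooy, A Hirsch length inequality, arXiv:2608.16850.
\bibitem{Tit} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972), 250--270.
\end{thebibliography}

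\end{document}
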